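\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Algebraic spirals for 2d incompressible Euler without linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Elling's existence theorem for self-similar algebraic spiral solutions of the 2d incompressible Euler equations. The Laplacian is inverted in fixed polar coordinates, transport is reduced to a scalar ODE, and Schauder's theorem joins the two. The angular profile of the initial vorticity need not be nearly constant: it may be any continuous function without zeros, provided its order of symmetry is high enough.
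\end{abstract}

\section{Introduction}

\subsection{Motivation}

An ideal fluid in the plane obeys the Euler equations
\begin{equation}\label{euler}
v_t+v\cdot\nabla v+\nabla p=0,\qquad \nabla\cdot v=0 .
\end{equation}
The velocity has a \emph{stream function}, $v=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$, and it transports the \emph{vorticity} $\omega=\nabla\times v=\Delta\psi$. Vorticity shed by a wing or a corner winds up into tightly packed spirals. Since Kaden \cite{kaden} this roll-up has been modelled by self-similar flows, and Pullin's computations \cite{pullin} link such flows to non-uniqueness for the initial-value problem.

Elling \cite{elling} proved that roll-up occurs for homogeneous initial vorticity that is nearly radial and $N$-fold symmetric with $N$ large. He uses coordinates that follow the unknown spirals. These integrate the transport equation, but they turn $\Delta\psi=\omega$ into a nonlinear equation of third order. He then inverts its linearization in a Banach algebra and applies the implicit function theorem. The same route has produced weak solutions for sign-changing data \cite{elling2}, for rough data \cite{jeon,swz}, for all $N\ge2$ \cite{swz}, and in part of the scaling range without symmetry \cite{choi}.

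More recently Choi \cite{choi2} and Hou, Qin, Song and Zhang \cite{hqsz} obtained self-similar weak solutions for large data by compactness. Their theorems cover the exponents $\frac12<\mu<1$ in the notation below, and assert neither classical regularity nor spiral shape. We show that a compactness argument gives the whole of Elling's theorem, with no third-order equation, linearization or function algebra.

\subsection{Main result}

Let $\mu>\frac12$. A flow is \emph{self-similar} if for $t>0$
\begin{equation}\label{ss}
\psi=t^{2\mu-1}\Psi(t^{-\mu}x),\qquad v=t^{\mu-1}V(t^{-\mu}x),\qquad \omega=t^{-1}\Omega(t^{-\mu}x).
\end{equation}
The profiles should then satisfy
\begin{equation}\label{profile}
Z\cdot\nabla\Omega=\Omega,\qquad \Delta\Psi=\Omega,\qquad Z:=V-\mu x,\qquad V=\nabla^\perp\Psi .
\end{equation}
Following \cite{elling}, we call the integral curves of $Z$ \emph{pseudo-streamlines}. Let $(r,\theta)$ be polar coordinates, $\T=\R/2\pi\Z$, and $Q=(\R^2\setminus\{0\})\times[0,\infty)$.

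\begin{theorem}\label{main}
For $\mu>\frac12$ and $M>1$ there is an $N_0=N_0(\mu,M)$ with the following property. Suppose that $g\in C(\T)$ satisfies:
\begin{enumerate}
\item Symmetry: $g$ has period $2\pi/N$ for some integer $N\ge N_0$.
\item Bounded ratio: $g$ has no zeros, and $\max|g|\le M\min|g|$.
\end{enumerate}
Then there are a self-similar flow $v=\nabla^\perp\psi$ and a pressure $p$ such that:
\begin{enumerate}
\item[(a)] $v\in C^1(Q)$, $p$ and $\nabla p$ are continuous on $Q$, \eqref{euler} holds at every point of $Q$, and
\[
\omega(x,t)\to\omega(x,0)=r^{-1/\mu}g(\theta)\quad\text{as $t\searrow0$, locally uniformly in $x\neq0$.}
\]
\item[(b)] $v$ is a weak solution of \eqref{euler} on all of $\R^2\times[0,\infty)$.
\item[(c)] The pseudo-streamlines foliate $\R^2\setminus\{0\}$ and are algebraic spirals. Each can be parametrized by its angle $\theta$, and
\[
r=|\theta|^{-\mu}\big(C_*+O(|\theta|^{-1/3})\big)\quad\text{as }|\theta|\to\infty,
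\]
with the same constant $C_*>0$ for all of them.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{elling}. There $g=g_0(1+f)$, where $g_0\ne0$ is constant and $\sum_n|\hat f(n)|$ is small, and (b) is asserted for $\mu>\frac23$. If that sum is at most $\frac12$, then $g$ is continuous and our second hypothesis holds with $M=3$. Weak solutions of this kind for $\mu\le\frac23$ are due to \cite{swz}.
\end{remark}

\begin{remark}
The flows are also stratified in the sense of \cite{elling}. Unless $g$ is constant, the oscillation of $\omega$ across one turn of the spiral stays comparable to $|\omega|$ all the way to the center (Section \ref{strat}).
\end{remark}

\begin{remark}
Unlike the implicit function theorem, our method gives no local uniqueness. We also do not recover the extensions to small $N$ or to rough or sign-changing data.
\end{remark}

\subsection{Overview}

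Given a trial function $\Psi$, we solve the first equation of \eqref{profile} for $\Omega$, and then the second for a new $\Psi$. Bressan and Murray \cite{bm} used this alternation outside a disc, and \cite{hqsz} combines it with Schauder's theorem in a class of rough flows. The difficulty is the spiral center, where errors can accumulate over infinitely many turns. The proof rests on three observations.

First, transport can be controlled by \emph{first} derivatives of $\Psi$ alone (Section \ref{equations}). We use the value of $\Psi$ as a radial coordinate, as in the von Mises transformation and in \cite{bd}, and label the spirals by their angle at infinity, as in \cite{elling}. If the non-radial part of $\nabla\Psi$ is relatively small and decays like a power of $r$ at the center, the accumulated error converges. The radial part drops out of this computation.

Second, roll-up supplies that decay (Sections \ref{operators} and \ref{averaging}). Near the center a short radial segment crosses many turns, so $\Omega$ averages out along it. This is the mechanism of inviscid damping. Symmetry contributes a factor $N^{-1/2}$, so the set of trial functions is mapped into itself (Section \ref{existence}).

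Third, second derivatives of $\Psi$ can be recovered afterwards (Section \ref{solution}). The momentum equation gives one directional derivative of $v$, and together with the divergence and the curl this determines $\nabla v$. The algebra is familiar from vortex patches \cite{bc,chemin}.

\section{Preliminaries}

\subsection{Notation}

Put $\alpha=1/\mu$ and $\kappa=2-\alpha$; both lie in $(0,2)$. We identify $\R^2\setminus\{0\}$ with the cylinder $\R\times\T$ through $(a,\theta)$, where $a=\log r$, and write
\[
D=(\partial_a,\partial_\theta),\qquad L=\partial_a^2+\partial_\theta^2=r^2\Delta,\qquad \eps=\eps(a)=\min(1,e^{\alpha a/3}).
\]
The mean of $f$ over $\theta$ is $\bar f$, and $\tilde f=f-\bar f$. Note that $|\tilde f|\le2\pi\sup_\theta|f_\theta|$. A function is \emph{symmetric} if it has period $2\pi/N$ in $\theta$. We always assume $N\geq4$. The subscript ``loc'' refers to compact subsets of the cylinder.

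Unless stated otherwise, $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$ with $C$ depending only on $\mu$ and $M$. We write $X\sim Y$ for positive quantities with $X\lesssim Y\lesssim X$.

\subsection{Standard results}

Let $U'\Subset U\subset\R^2$ be bounded open sets and $2<q<\infty$. If $u\in L^1(U)$ and $\Delta u\in L^q(U)$, then
\begin{equation}\label{CZ}
\|u\|_{W^{2,q}(U')}\le C(q,U,U')\big(\|u\|_{L^1(U)}+\|\Delta u\|_{L^q(U)}\big).
\end{equation}
This is \cite[Theorem 9.9]{gt} for the Newtonian potential of $\Delta u$; the remainder is harmonic. On a disc, $W^{2,q}$ embeds compactly in $C^1$. By scaling, the gradient at the center of a disc $U$ of radius $d$ therefore satisfies
\begin{equation}\label{grad}
|\nabla u|\lesssim d^{-1}\|u\|_{L^\infty(U)}+d\,\|\Delta u\|_{L^\infty(U)} .
\end{equation}
Both estimates apply equally to $L$ and $D$ in the variables $(a,\theta)$.

We also use the Schauder--Tychonoff theorem \cite{tychonoff}: a continuous map of a nonempty closed convex subset of a Fr\'echet space into a compact subset of itself has a fixed point.

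\subsection{Normalization}

For $\lambda>0$, replacing $v$ by $\lambda v(x,\lambda t)$ multiplies $g$ by $\lambda$ and dilates the pseudo-streamlines. Reflection in the horizontal axis replaces $g(\theta)$ by $-g(-\theta)$. So we may assume
\[
\min g=1,\qquad \sigma:=\log\max g\in[0,\log M].
\]

\section{Equations}\label{equations}

\subsection{Trial stream functions}

Let $\delta=\delta_0\sigma$. The number $\delta_0\in(0,1]$ depends only on $\mu$ and $M$ and is decreased finitely many times in this section. Implied constants do not depend on it.

Let $\K$ be the set of symmetric $\Psi\in C^1(\R\times\T)$ with
\begin{align}
\tfrac12r^\kappa\le\kappa^{2-i}\partial_a^i\bar\Psi&\le2Mr^\kappa\qquad(i=0,1,2),\label{K1}\\
|D\tilde\Psi|&\le\delta r^\kappa\eps ,\label{K2}
\end{align}
where the case $i=2$ is meant in the sense of distributions. This set contains $\kappa^{-2}r^\kappa$, is convex, and is closed in $C^1_\loc$. Fix $\Psi\in\K$ and let $Z=\nabla^\perp\Psi-\mu x$.

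\subsection{Change to streamline coordinates $b,\theta$}

For small $\delta_0$ we have $\Psi\sim\Psi_a\sim r^\kappa$. Hence the relation
\[
\bar\Psi(b)=\Psi(a,\theta)
\]
defines $C^1$ coordinates $(b,\theta)\in\R\times\T$. Write $a=A(b,\theta)$ for the inverse change. Then
\[
A_b=\bar\Psi'(b)/\Psi_a,\qquad A_\theta=-\Psi_\theta/\Psi_a .
\]
By \eqref{K1}, $(\log\bar\Psi)'\sim1$ and $\log\bar\Psi'$ is Lipschitz. By \eqref{K2}, $\Psi/\bar\Psi(a)$ and $\Psi_a/\bar\Psi'(a)$ are both $1+O(\delta\eps)$. It follows first that $b-a=O(\delta\eps)$, and then that
\begin{equation}\label{A}
|A-b|+|A_b-1|+|A_\theta|\lesssim\delta\eps .
\end{equation}
In particular $\eps(a)\sim\eps(b)$, and we need not distinguish the two.

Since $Z\cdot\nabla\Psi=-\mu\Psi_a$, we have
\begin{equation}\label{Z}
Z\cdot\nabla b=-\mu/A_b<0,\qquad Z\cdot\nabla\theta=\Psi_a/r^2>0 .
\end{equation}
So $Z$ has no zeros, and the pseudo-streamlines are the graphs of the solutions of
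\begin{equation}\label{B}
\frac{d\theta}{db}=-B(b,\theta),\qquad B:=\mu^{-1}\bar\Psi'(b)\,e^{-2A(b,\theta)}\sim e^{-\alpha b}.
\end{equation}
Although $Z$ is only continuous, $B$ has the continuous derivative $B_\theta=-2A_\theta B=O(\delta e^{-\alpha b})$.

\subsection{Change to pseudo-streamline coordinates $b,\phi$}

The bounds on $B$ and $B_\theta$ are integrable at $b=+\infty$. So for each $\phi\in\R$, Picard iteration gives a unique solution of
\begin{equation}\label{Theta}
\Theta(b,\phi)=\phi+\int_b^\infty B\big(b',\Theta(b',\phi)\big)\,db'\qquad(b\in\R).
\end{equation}
It is $C^1$ in $(b,\phi)$, it satisfies $\Theta(b,\phi+\frac{2\pi}N)=\Theta(b,\phi)+\frac{2\pi}N$, and
\begin{equation}\label{j}
j:=\Theta_\phi=\exp\int_b^\infty B_\theta\big(b',\Theta(b',\phi)\big)\,db'>0 .
\end{equation}
Thus $\theta=\Theta(b,\phi)$ defines $C^1$ coordinates $(b,\phi)\in\R\times\T$, in which the pseudo-streamlines are the lines $\phi=\text{const}$. Differentiating $\theta=\Theta(b,\phi)$ along a ray gives
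\begin{equation}\label{phia}
\phi_a=\frac{B}{jA_b}=\frac{\Psi_a}{\mu r^2j}\qquad\text{(at fixed $\theta$)}.
\end{equation}

From now on $\partial_b$ is taken at fixed $\phi$, while $A_b$ still denotes the derivative of $A$ at fixed $\theta$. Define
\[
R:=rj^{1/2}.
\]
(One can think of $(R,\phi)$ as the initial polar coordinates of a particle.) We have $\partial_b\log r=A_b-A_\theta B$, and $\partial_b\log j=2A_\theta B$ by \eqref{j}. The terms containing the large factor $B$ cancel:
\begin{equation}\label{key}
\partial_b\log R=A_b .
\end{equation}

This identity bounds $j$ all the way to the center. For $b\ge0$, \eqref{j} gives $\log j=O(\delta e^{-\alpha b})$. For $b\le0$, \eqref{key} and \eqref{A} give $\partial_b(\log R-b)=O(\delta e^{\alpha b/3})$, which is integrable at $-\infty$. Since $\log j=2(\log R-b)-2(A-b)$, the function $j$ converges uniformly as $b\to-\infty$ to a continuous periodic function $k(\phi)>0$, and on the whole cylinder
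\begin{equation}\label{k}
\log k=O(\delta),\qquad \log j=\log k(\phi)+O(\delta\eps).
\end{equation}
We fix $\delta_0$ so small that, in addition, $\frac12\le j\le2$ and $|\log k|\le\sigma/4$.

\subsection{Vorticity equation}

Define the continuous symmetric functions
\begin{equation}\label{Omega}
\Omega:=R^{-\alpha}g(\phi),\qquad w:=r^\alpha\Omega=j^{-\alpha/2}g(\phi).
\end{equation}
This is a form of Elling's explicit solution of the transport equation. By \eqref{Theta} and \eqref{j}, $\theta-\phi\to0$ and $j\to1$ uniformly as $a\to\infty$. Hence
\begin{equation}\label{w}
\tfrac12\le w\le2M,\qquad w(a,\theta)\to g(\theta)\quad\text{uniformly as }a\to\infty .
\end{equation}
In the coordinates $(b,\phi)$ we have $dx=r^2A_bj\,db\,d\phi=R^2A_b\,db\,d\phi$ and $Z\cdot\nabla=-(\mu/A_b)\partial_b$. For $\chi\in C^1_c(\R^2\setminus\{0\})$, integration by parts and \eqref{key} give
\[
\int\Omega\,Z\cdot\nabla\chi\,dx=-\mu\iint R^\kappa g(\phi)\,\partial_b\chi\,db\,d\phi
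=\mu\kappa\iint R^\kappa A_b\,g(\phi)\chi\,db\,d\phi=(2\mu-1)\int\Omega\chi\,dx .
\]
So the first equation of \eqref{profile} holds in the weak form
\begin{equation}\label{transport}
\nabla\cdot(\Omega Z)+(2\mu-1)\Omega=0\quad\text{on }\R^2\setminus\{0\}.
\end{equation}

\section{Integral operators}\label{operators}

\subsection{Non-radial part}

Let $h$ be symmetric, with Fourier coefficients $h_n(a)$ in $\theta$, and suppose that
\begin{equation}\label{growth}
\sup_a e^{-2|a|}\|h\|_{L^3([a,a+1]\times\T)}<\infty .
\end{equation}
Define
\[
Gh:=-\sum_{n\in N\Z\setminus\{0\}}\frac{e^{in\theta}}{2|n|}\int_\R e^{-|n||a-a'|}h_n(a')\,da' .
\]
The gradient of the $n$th term is at most $\int e^{-|n||a-a'|}|h_n(a')|\,da'$. The Cauchy--Schwarz inequality in $n$ and Parseval's identity give
\begin{equation}\label{G}
|DGh(a,\theta)|\lesssim\int_\R K(a-a')\,\|h(a',\cdot)\|_{L^2(\T)}\,da',\qquad K(s):=(e^{2N|s|}-1)^{-1/2}.
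\end{equation}
The $L^{3/2}$ norms of $e^{2|s|}K(s)$ over the intervals $[i,i+1]$, $i\in\Z$, are summable. So by H\"older's inequality the right side of \eqref{G} is locally bounded. The same estimate for the tails shows that the series converges in $C^1_\loc$. Thus $Gh\in C^1$ and $LGh=\tilde h$. We record three further properties.
\begin{enumerate}
\item[(G1)] If $|h|\le m(a)$, where $m(a')\le e^{2|a-a'|}m(a)$ for all $a,a'$, then $|DGh|\lesssim m/N$. Indeed $\int e^{2|s|}K(s)\,ds\lesssim1/N$, by the substitution $s\mapsto s/N$.
\item[(G2)] If $h_\nu\to h$ in $L^3_\loc$ and \eqref{growth} holds uniformly in $\nu$, then $Gh_\nu\to Gh$ in $C^1_\loc$. This follows from \eqref{G}, H\"older's inequality and dominated convergence.
\item[(G3)] If $u$ is symmetric, $Lu=h$ and $e^{-2|a|}\tilde u$ is bounded, then $\tilde u=Gh$. Indeed, for $n\in N\Z\setminus\{0\}$ the $n$th coefficient of $\tilde u-Gh$ is a combination of $e^{\pm na}$ that grows at most like $e^{2|a|}$, so it vanishes.
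\end{enumerate}

\subsection{Full inverse}

For symmetric $h$ with $|h|\lesssim r^\kappa$, set
\[
Sh:=Gh+\int_{-\infty}^a(a-a')\bar h(a')\,da' .
\]
Then $LSh=h$, and $S$ commutes with translations in $a$. By (G1) and \eqref{CZ},
\begin{equation}\label{S}
|Sh|+|DSh|\lesssim r^\kappa,\qquad \|Sh\|_{W^{2,6}([a,a+1]\times\T)}\lesssim e^{\kappa a}.
\end{equation}
By (G2), dominated convergence and \eqref{CZ},
\begin{equation}\label{Scont}
|h_\nu|\lesssim r^\kappa\text{ and }h_\nu\to h\text{ locally uniformly}\quad\Longrightarrow\quad Sh_\nu\to Sh\text{ in }W^{2,6}_\loc\subset C^1_\loc .
\end{equation}

\section{Decay at the spiral center}\label{averaging}

Let $\Psi\in\K$, and let $\Omega$ be given by \eqref{Omega}. We show that $G(r^2\Omega)$ obeys a better bound than \eqref{K2} when $N$ is large.

\subsection{Radial averages of the vorticity}

Define
\[
W:=k^{-\alpha/2}g,\qquad c:=\frac{\int_\T Wk\,d\phi}{\int_\T k\,d\phi}\sim1,\qquad h:=r^\kappa(w-c).
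\]
By \eqref{k} and $\delta\le\sigma$,
\begin{equation}\label{W}
W-c=O(\sigma),\qquad w=W(\phi)+O(\sigma\eps).
\end{equation}
For $0<\ell\le1$ write $f^\ell(a,\theta)=\ell^{-1}\int_a^{a+\ell}f(a',\theta)\,da'$. We claim that
\begin{equation}\label{avg}
|h|\lesssim\sigma r^\kappa,\qquad |h^\ell|\lesssim\sigma r^\kappa\big(\eps+\ell+\eps^3/\ell\big).
\end{equation}
The first bound follows from \eqref{W}. It implies the second for $a\geq0$, where $\eps=1$.

Now fix $\theta$ and $a\le0$, and put $s=\mu^{-1}\bar\Psi'(a)e^{-2a}\sim\eps^{-3}$. On the segment $[a,a+\ell]\times\{\theta\}$, we have $k(\phi)\phi_a/s=1+O(\eps+\ell)$ by \eqref{phia}, \eqref{K1}, \eqref{K2} and \eqref{k}. With \eqref{W} this gives, on the same segment,
\[
e^{-\kappa a}h=s^{-1}\big(W(\phi)-c\big)k(\phi)\,\phi_a+O\big(\sigma(\eps+\ell)\big).
\]
By the choice of $c$, the function $(W-c)k$ has a periodic antiderivative $H=O(\sigma)$. The first term on the right is $s^{-1}\partial_a[H(\phi)]$, so its integral over the segment is $O(\sigma\eps^3)$. This proves \eqref{avg}.

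\subsection{The induced stream function}

Let $u=G(r^2\Omega)$. As $G$ annihilates radial functions, $u=Gh$, and $u^\ell=G(h^\ell)$. Fix a point $(a_0,\theta_0)$ and put $r_0=e^{a_0}$, $\eps_0=\eps(a_0)$, $\ell=\eps_0^2$.

Since $\kappa+\alpha=2$, both bounds in \eqref{avg} are admissible weights in (G1). The second gives
\[
|Du^\ell(a_0,\theta_0)|\lesssim\sigma N^{-1}r_0^\kappa\eps_0 .
\]
The first gives $|Du|\lesssim\sigma r^\kappa/N$. Hence for $|a-a_0|\le1$,
\[
|u-u^\ell|\lesssim\sigma r_0^\kappa\,\ell/N,\qquad |L(u-u^\ell)|\lesssim\sigma r_0^\kappa .
\]
By \eqref{grad} with $d=(\ell/N)^{1/2}$, we get $|D(u-u^\ell)(a_0,\theta_0)|\lesssim\sigma N^{-1/2}r_0^\kappa\eps_0$. Altogether there is a $C_1=C_1(\mu,M)$ with
\begin{equation}\label{decay}
|DG(r^2\Omega)|\le C_1\sigma N^{-1/2}r^\kappa\eps .
\end{equation}

\section{Existence}\label{existence}

Take $N_0\ge\max\big(4,(C_1/\delta_0)^2\big)$, and define
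\[
F(\Psi):=S(r^2\Omega)=S(r^\kappa w)\qquad(\Psi\in\K).
\]
The function $F(\Psi)$ satisfies \eqref{K1} by \eqref{w}, and \eqref{K2} by \eqref{decay}. So $F$ maps $\K$ into $\K$. By \eqref{S} its image is relatively compact in $C^1_\loc$.

To check continuity, let $\Psi_\nu\to\Psi$ in $\K$. Then $A_\nu\to A$ in $C^1_\loc$. So $B_\nu\to B$ and $\partial_\theta B_\nu\to B_\theta$ locally uniformly, with the common bound $O(e^{-\alpha b})$. Gronwall's inequality and dominated convergence in \eqref{Theta} and \eqref{j} give $\Theta_\nu\to\Theta$ and $j_\nu\to j$ locally uniformly. The coordinates $b_\nu,\phi_\nu$ are obtained by inverting increasing functions, so they too converge locally uniformly. As $g$ is continuous, so does $w_\nu$. Now \eqref{Scont} gives $F(\Psi_\nu)\to F(\Psi)$.

By the Schauder--Tychonoff theorem, $F$ has a fixed point, which we call $\Psi$ from now on. It satisfies $\Delta\Psi=\Omega$ and \eqref{transport}. The velocity $V=\nabla^\perp\Psi$ lies in $W^{1,6}_\loc$, and $|V|\lesssim r^{1-\alpha}$.

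\section{Euler solution}\label{solution}

\subsection{Convergence to initial data}

Define $\psi,v,\omega$ for $t>0$ by \eqref{ss}. Since $\kappa\mu=2\mu-1$ and $S$ commutes with translations,
\[
\omega=r^{-\alpha}w(a-\mu\log t,\theta),\qquad \psi(t)=S\big(r^2\omega(t)\big).
\]
Put $\omega(0)=r^{-\alpha}g(\theta)$, $\psi(0)=S(r^\kappa g)$ and $v(0)=\nabla^\perp\psi(0)$. By \eqref{w}, $\omega$ is continuous on $Q$. By \eqref{Scont}, $t\mapsto v(t)$ is continuous from $[0,\infty)$ to $W^{1,6}_\loc$, so $v$ is continuous on $Q$. The bounds \eqref{S} hold for $\psi(t)$ uniformly in $t\geq0$. In particular
\begin{equation}\label{vbound}
|v|\lesssim r^{1-\alpha}\quad\text{on }Q .
\end{equation}

\subsection{Pressure}

The continuous field $Y:=(2\mu-1)V+\Omega Z^\perp$ is curl-free on $\R^2\setminus\{0\}$ by \eqref{transport}. Its circulation around the loop $\{b=\text{const}\}$ is therefore independent of $b$. This loop has length $O(e^b)$ by \eqref{A}, and along it
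\[
Z^\perp\cdot dx=-d\Psi-\mu r^2\,d\theta=-\mu r^2\,d\theta .
\]
So the circulation is $O(e^{\kappa b})$, and letting $b\to-\infty$ shows that it is zero. Hence $Y=-\nabla\Pi$ for some $\Pi\in C^1(\R^2\setminus\{0\})$. Rotation by $2\pi/N$ changes $\Pi$ by a constant, and $N$ times that constant is zero. So $\Pi$ is symmetric.

Put $P=\Pi-\frac12|V|^2+\mu x\cdot V$. The vector identity
\[
Z\cdot\nabla V=\Omega Z^\perp+\mu V+\nabla\big(\tfrac12|V|^2-\mu x\cdot V\big)
\]
gives $(\mu-1)V+Z\cdot\nabla V+\nabla P=0$ almost everywhere. For $t>0$ let $p(t)$ be $t^{2\mu-2}P(t^{-\mu}x)$ minus its mean over $\{1<r<2\}$. Then for each $t>0$, almost everywhere,
\begin{equation}\label{momentum}
(tv-\mu x)\cdot\nabla v=(1-\mu)v-t\nabla p .
\end{equation}

We claim that $t\mapsto p(t)$ extends to a continuous map from $[0,\infty)$ to $C^1_\loc$. The divergence of \eqref{momentum} is
\[
Lp=f,\qquad f:=-r^2\tr\big((\nabla v)^2\big).
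\]
The function $f(t)$ is continuous in $t\in[0,\infty)$ with values in $L^3_\loc$. By \eqref{S}, its $L^3$ norm on $[a,a+1]\times\T$ is $O(e^{(2-2\alpha)a})$, so \eqref{growth} holds uniformly in $t$.

Since $|D\Pi|=r|Y|\lesssim r^\kappa+r^{2-2\alpha}$, we have $\tilde P=O(e^{2|a|})$. Thus $\tilde p(t)=Gf(t)$ for $t>0$ by (G3), and by (G2) this extends continuously to $t=0$ in $C^1_\loc$. For the mean, we average the radial component of \eqref{momentum} over circles. The radial velocity $v\cdot e_r=-\psi_\theta/r$ has mean zero, so
\[
\partial_r\bar p=-\overline{(v\cdot\nabla v)\cdot e_r},
\]
which is continuous in $t\in[0,\infty)$ with values in $L^3_\loc$. So $\nabla p$ and $\Delta p$ have this continuity, and by Poincar\'e's inequality so does $p$. The claim follows from \eqref{CZ} with $q=3$.

\subsection{Classical solution}

The field $z=tv-\mu x$ is continuous and has no zeros on $Q$: it equals $t^\mu Z(t^{-\mu}x)$ for $t>0$ and $-\mu x$ for $t=0$. A nonzero symmetric traceless $2\times2$ matrix is invertible. Hence a $2\times2$ matrix $X$ is determined by its trace, its antisymmetric part and the vector $Xz$, and it depends continuously on these data and on $z\ne0$.

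For the Jacobian $X=\nabla v$ these data are $0$, $\omega$ and the right side of \eqref{momentum}, all of which are continuous on $Q$. So the weak derivative $\nabla v$ is a continuous function on $Q$; the value at $t=0$ is identified by continuity in $W^{1,6}_\loc$.

For $t>0$, \eqref{ss} now gives $tv_t=(\mu-1)v-\mu x\cdot\nabla v$, so \eqref{momentum} is \eqref{euler}. Finally $v_t=-v\cdot\nabla v-\nabla p$ extends continuously to $t=0$. Thus $v\in C^1(Q)$ and \eqref{euler} holds on all of $Q$. This proves (a).

\subsection{Weak solution across the origin}

By \eqref{vbound} and $\alpha<2$, $v$ is square integrable near the origin, uniformly in $t$. As $\psi=O(r^\kappa)$, the identity $v=\nabla^\perp\psi$ holds in distributions on $\R^2$, so $\nabla\cdot v=0$ there. Every divergence-free test field is $\nabla^\perp\chi$ for some $\chi\in C_c^\infty(\R^2\times[0,\infty))$. We must show that
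\[
I(\chi):=\int_{\R^2}v\cdot\nabla^\perp\chi\,dx\Big|_{t=0}+\int_0^\infty\!\!\int_{\R^2}\Big(v\cdot\nabla^\perp\chi_t+(v\otimes v):\nabla\nabla^\perp\chi\Big)\,dx\,dt
\]
vanishes. By (a), it does if $\nabla\chi=0$ near $x=0$. We reduce to this case by a cutoff, as in \cite{elling}.

The functional $I$ is invariant under rotation of $\chi$ by $2\pi/N$. After averaging we may assume that $\chi$ is symmetric, so that $\nabla\chi(0,t)=0$. Then $\chi_0:=\chi-\chi(0,t)$ and $\partial_t\chi_0$ vanish to second order at $x=0$. Take $\zeta\in C_c^\infty(\{r<2\})$ with $\zeta=1$ for $r\le1$, and put $\chi_d=\zeta(x/d)\chi_0$ for $0<d<1$. The gradient of $\chi-\chi_d$ vanishes near $x=0$, while $\nabla\chi_d$, $\nabla\partial_t\chi_d$ and $\nabla^2\chi_d$ are bounded uniformly in $d$. By \eqref{vbound},
\[
|I(\chi)|=|I(\chi_d)|\le C(\chi)\int_{r<2d}\big(r^{1-\alpha}+r^{2-2\alpha}\big)\,dx\to0\quad\text{as }d\to0 .
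\]
This proves (b).

\section{Algebraic spirals}

\subsection{Shape}

The pseudo-streamlines are the lines $\phi=\text{const}$, so they foliate $\R^2\setminus\{0\}$. By \eqref{B} and \eqref{Theta}, the angle along each of them increases strictly from $\phi$ to $\infty$ as $b$ decreases from $+\infty$ to $-\infty$.

At the fixed point, $\bar\Psi''=cr^\kappa+\bar h$. For $a\le0$, \eqref{avg} with $\ell=\eps(a)^2$ gives
\[
\bar\Psi'(a)-\frac c\kappa r^\kappa=\int_{-\infty}^a\bar h\,da'=\int_{-\infty}^a\bar h^\ell\,da'+O(\ell r^\kappa)=O(r^\kappa\eps).
\]
With \eqref{A} this yields $B=\frac{c\alpha}{\kappa}e^{-\alpha b}(1+O(\eps))$ for $b\le0$. Integrating in \eqref{Theta}, for $0\le\phi<2\pi$ and $b\le0$ we get
\[
\theta=\frac c\kappa e^{-\alpha b}\big(1+O(\eps)\big)=\frac c\kappa r^{-\alpha}\big(1+O(\eps)\big).
\]
Near the center $\eps\sim\theta^{-1/3}$, so $r=(c/\kappa)^\mu\theta^{-\mu}\big(1+O(\theta^{-1/3})\big)$. This is (c), and Theorem \ref{main} is proved. \qed

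\subsection{Stratification}\label{strat}

Let $J$ be a radial segment joining two consecutive turns of one pseudo-streamline, so that $\phi$ increases by $2\pi$ along $J$. By \eqref{phia}, $\phi_a\sim r^{-\alpha}$. Hence the ratio of the largest to the smallest $r$ on $J$ tends to $1$ as $J$ approaches the center. By \eqref{W},
\[
\frac{\osc_J\Omega}{\sup_J\Omega}\to1-\frac{\min W}{\max W}\ \ge\ 1-e^{-\sigma/2},
\]
where the inequality holds because $|\log W-\log g|\le|\log k|\le\sigma/4$. The limit is positive whenever $g$ is not constant.

\begin{thebibliography}{99}\small

\bibitem{bc} A.~Bertozzi and P.~Constantin, Global regularity for vortex patches, \emph{Comm. Math. Phys.} 152 (1993), 19--28.

\bibitem{bd} F.~Bouchut and L.~Desvillettes, On two-dimensional Hamiltonian transport equations with continuous coefficients, \emph{Differential Integral Equations} 14 (2001), 1015--1024.

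\bibitem{bm} A.~Bressan and R.~Murray, On self-similar solutions to the incompressible Euler equations, \emph{J. Differential Equations} 269 (2020), 5142--5203.

\bibitem{chemin} J.-Y.~Chemin, Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels, \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993), 517--542.

\bibitem{choi} H.~Choi, Asymmetric self-similar spiral solutions of 2-D incompressible Euler equations, arXiv:2507.05059.

\bibitem{choi2} H.~Choi, Self-similar solutions of the two-dimensional incompressible Euler equation from large initial data, arXiv:2607.19700.

\bibitem{elling} V.~Elling, Algebraic spiral solutions of 2d incompressible Euler, \emph{J. Differential Equations} 255 (2013), 3749--3787; arXiv:1308.0881.

\bibitem{elling2} V.~Elling, Self-similar 2d Euler solutions with mixed-sign vorticity, \emph{Comm. Math. Phys.} 348 (2016), 27--68.

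\bibitem{gt} D.~Gilbarg and N.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{hqsz} T.~Y.~Hou, X.~Qin, P.~Song and W.~Zhang, Self-similar solutions of the 2D incompressible Euler equations via a Lagrangian construction, arXiv:2610.25783.

\bibitem{jeon} W.~Jeon, A solution of 2D incompressible Euler equation with algebraic spiral roll-up in the presence of Wiener type perturbation, arXiv:2311.16736.

\bibitem{kaden} H.~Kaden, Aufwicklung einer unstabilen Unstetigkeitsfl\"ache, \emph{Ing.-Arch.} 2 (1931), 140--168.

\bibitem{pullin} D.~Pullin, On similarity flows containing two-branched vortex sheets, in \emph{Mathematical Aspects of Vortex Dynamics}, SIAM, 1989, 97--106.

\bibitem{swz} F.~Shao, D.~Wei and Z.~Zhang, Self-similar algebraic spiral solution of 2-D incompressible Euler equations, \emph{Ann. PDE} 11 (2025), Paper No.~13.

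\bibitem{tychonoff} A.~Tychonoff, Ein Fixpunktsatz, \emph{Math. Ann.} 111 (1935), 767--776.

\end{thebibliography}

\end{document}
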